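\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Vhat}{\widehat{V}}

\begin{document}

\title{A short proof of the stitched boundary for sub-gamma processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The stitching theorem of Howard, Ramdas, McAuliffe and Sekhon bounds a
  sub-gamma process, at all times simultaneously, by a closed-form curve that
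  can grow at the iterated logarithm rate. We prove it in a few lines from
  Ville's inequality. The key observation is that every linear sub-gamma
  boundary is a linear sub-Gaussian boundary translated upward by the scale
  parameter times the logarithmic confidence level. If this translation is left
  out of the tuning, only an estimate of $x + 1/x$ remains. The argument covers
  the full statement, including the bound on late crossings, and gives a
  boundary that is strictly smaller whenever the scale is positive. We show
  that the coefficient of its scale term cannot be reduced, and we use it to
  tighten a closed-form empirical-Bernstein confidence sequence.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An analyst who inspects an experiment after each observation needs error bounds
that hold at all of those inspections at once. A \emph{confidence sequence}
\citep{darling_confidence} provides them: it is a sequence of intervals
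$(\mathrm{CI}_t)$ for estimands $(\theta_t)$ such that
$\P(\forall t \geq 1: \theta_t \in \mathrm{CI}_t) \geq 1 - \alpha$. A standard
source of closed-form confidence sequences is the main theorem of
\citet[Theorem 1]{howard_cs}, the \emph{stitched boundary}. It applies to any
sub-gamma process, a class that includes martingales satisfying Bernstein's
moment condition, many self-normalized sums, and largest eigenvalues of matrix
martingales.

This paper gives a simpler proof of that theorem, with a stronger conclusion. To
illustrate, let $(X_t)$ be i.i.d.\ with mean $\mu$, and suppose
$\log \E e^{\lambda (X_1 - \mu)} \leq \lambda^2 / (2(1 - c|\lambda|))$ for
$|\lambda| < 1/c$. Then Theorem~\ref{th:stitching} below gives the
95\%-confidence sequence
\begin{align}\label{eq:intro}
  \frac{1}{t}\sum_{i=1}^t X_i \pm \left(
    1.7 \sqrt{\frac{\log\log(2t) + 3.82}{t}}
    + 1.4\, c \cdot \frac{\log\log(2t) + 3.82}{t} \right)
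\end{align}
for $\mu$. The radius is the sub-Gaussian radius plus a term linear in $c$, and
the proof keeps these two parts separate throughout. It has three properties:
\begin{enumerate}
\item[(P1)] \textbf{Self-contained}: Ville's inequality is the only result
  quoted.
\item[(P2)] \textbf{One estimate}: a single displayed inequality treats every
  scale, every epoch and the initial stretch of time. There is no quadratic
  equation to solve, no auxiliary function and no change of units.
\item[(P3)] \textbf{Full strength}: both assertions of the original theorem are
  obtained for all values of its parameters, with a boundary that is nowhere
  larger.
\end{enumerate}

\subsection{Related work}\label{sec:related_work}

Union bounds over geometrically growing epochs come from the classical proof of
the law of the iterated logarithm (LIL). Nonasymptotic versions were given by
\citet{darling_iterated}, \citet{jamieson} and \citet{kaufmann}, among others.
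\citet{howard_cs} treated general sub-gamma processes, building on the
line-crossing inequalities of \citet{howard_chernoff}. Their proof is the
closest to ours. We keep its epochs, its allocation of error probability, and
its tuning at the geometric center of each epoch, which they also attribute to
\citet{kaufmann}. In the sub-Gaussian case our lines are the same as theirs. The
simplification concerns the sub-gamma calculation, which makes up most of their
proof.

The exponential parameter we use is also classical. It is the one that yields
the form $\sqrt{2vr} + cr$ of Bernstein's inequality at a fixed time
(\citealp{birge}; \citealp[Section 2.4]{boucheron}). Our contribution is to
notice that this choice makes the scale drop out of the stitching calculation
exactly, at no cost in the leading constant.

Other arguments reach bounds of the same order. \citet[Theorem 3.1]{whitehouse}
use convex conjugates to stitch under a general cumulant bound. For sub-gamma
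processes and epoch ratio $\eta$, their boundary is
$\sqrt{2\eta v \ell} + \eta c \ell$, where $v$ is the accumulated variance and
$\ell$ the logarithmic confidence level. Its leading constant exceeds that of
\citet{howard_cs} for every $\eta > 1$, so it does not recover their statement.
\citet[Appendix B.2]{meah} give an elementary argument for bounded martingales
by stitching Freedman's inequality, and do not aim at the same constants.
Vector-valued extensions of sub-gamma stitching appear in \citet{chugg_spheres}
and \citet{chugg_variational}, while \citet{janz} obtains LIL bounds for
martingales with bounded increments by a mixture argument. We have not found the
boundary \eqref{eq:new_boundary} in earlier work.

\subsection{Outline}

Section~\ref{sec:prelims} defines sub-gamma processes and writes their linear
boundaries in the form we need. Section~\ref{sec:curved} states the stitching
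theorem and shows that its scale term is optimal.
Section~\ref{sec:applications} applies it to bounded observations. All proofs
are in Appendix~\ref{sec:main_proofs}; the stitching theorem needs only
Appendix~\ref{sec:proof_stitching}.

\section{Preliminaries: linear boundaries}\label{sec:prelims}

Fix a filtration $(\Fcal_t)_{t=0}^\infty$, a scale $c \geq 0$ and a constant
$l_0 \geq 1$. With the convention $1/0 = \infty$, let
\begin{align}
  \psi_c(\lambda) := \frac{\lambda^2}{2(1 - c\lambda)},
  \qquad 0 \leq \lambda < 1/c.
\end{align}
The next two definitions are those of \citet{howard_cs}, specialized to
$\psi_c$.

\begin{definition}[Sub-gamma condition]\label{def:subgamma}
  Let $(S_t)$ and $(V_t)$ be adapted real processes with $S_0 = V_0 = 0$ and
  $V_t \geq 0$. We call $(S_t)$ \emph{sub-gamma with scale $c$ and variance
  process $(V_t)$} if every $\lambda \in [0, 1/c)$ admits a supermartingale
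  $(L_t(\lambda))$ with $\E L_0(\lambda) \leq l_0$ and
  \begin{align}
    \exp\{\lambda S_t - \psi_c(\lambda) V_t\} \leq L_t(\lambda)
    \quad \text{a.s.\ for all } t.
  \end{align}
\end{definition}

The case $c = 0$ is called sub-Gaussian. Typically $l_0 = 1$ for scalar sums and
$l_0 = d$ for $d \times d$ matrices. The process $(V_t)$ need not be predictable
or monotone.

\begin{definition}\label{def:boundary}
  A function $u$ is a \emph{sub-gamma uniform boundary with crossing probability
  $\alpha$} if $\P(\exists t \geq 1: S_t \geq u(V_t)) \leq \alpha$ for every
  pair $(S_t, V_t)$ satisfying Definition~\ref{def:subgamma}.
\end{definition}

We use the inequality of \citet{ville}: if $(L_t)$ is a nonnegative
supermartingale and $y > 0$, then
\begin{align}\label{eq:ville}
  \P(\exists t \geq 0: L_t \geq y) \leq \E L_0 / y.
\end{align}
Applied to $L_t(\lambda)$, it gives the linear boundaries of \citet[Theorem
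1]{howard_chernoff}. We index these by $a = 1/\lambda - c$, and include the
short proof.

\begin{lemma}\label{th:line}
  If $(S_t)$ is sub-gamma with scale $c$ and variance process $(V_t)$, then for
  all $a, r > 0$,
  \begin{align}\label{eq:line}
    \P\left(\exists t \geq 1: S_t \geq cr + ar + \frac{V_t}{2a}\right)
    \leq l_0 e^{-r}.
  \end{align}
\end{lemma}

In \eqref{eq:line} the scale appears only in the term $cr$, which does not
involve the free parameter $a$. Choosing $a$ is therefore the same problem for
every $c$ as for $c = 0$.

\section{Curved uniform boundaries}\label{sec:curved}

\subsection{Closed-form boundaries via stitching}\label{sec:stitching}

Besides the error level $\alpha \in (0,1)$, a stitched boundary depends on
\begin{itemize}
\item a ratio $\eta > 1$ between the endpoints of an epoch,
\item a value $m > 0$ of the variance process at which the first epoch begins,
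  and
\item a nondecreasing function $h: [0,\infty) \to (0,\infty)$ with
  $\sum_{k=0}^\infty 1/h(k) \leq 1$, which assigns error probability
  $\alpha / h(k)$ to epoch $k$.
\end{itemize}
For $v \geq m$, put
\begin{align}
  \ell(v) := \log \frac{l_0\, h(\log_\eta(v/m))}{\alpha}, \qquad
  k_1 := \frac{\eta^{1/4} + \eta^{-1/4}}{\sqrt{2}}, \qquad
  k_2 := \frac{\sqrt{\eta} + 1}{2}.
\end{align}
The conditions on $h$ force $h \geq 1$, so $\ell(v) > 0$. The boundary of
\citet{howard_cs} is
\begin{align}\label{eq:old_boundary}
  \Scal_\alpha(v) := \sqrt{k_1^2 v \ell(v) + k_2^2 c^2 \ell^2(v)}
    + k_2 c \ell(v),
\end{align}
and the one our argument produces is
\begin{align}\label{eq:new_boundary}
  \Bcal_\alpha(v) := k_1 \sqrt{v \ell(v)} + c \ell(v).
\end{align}
Since $k_2 > 1$, we have $\Bcal_\alpha \leq \Scal_\alpha$, with strict
inequality when $c > 0$.

\begin{theorem}[Stitched boundary]\label{th:stitching}
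  Let $c \geq 0$ and let $\alpha, \eta, m, h$ be as above. Then
  $v \mapsto \Bcal_\alpha(v \vee m)$ is a sub-gamma uniform boundary with
  crossing probability $\alpha$. Moreover, if $(S_t)$ is sub-gamma with scale
  $c$ and variance process $(V_t)$, then for every $v_0 \geq m$,
  \begin{align}\label{eq:late}
    \P\big(\exists t \geq 1: V_t \geq v_0 \text{ and }
      S_t \geq \Bcal_\alpha(V_t)\big)
    \leq \sum_{k = \lfloor \log_\eta(v_0/m) \rfloor}^\infty \frac{\alpha}{h(k)}.
  \end{align}
  A fortiori, both assertions hold with $\Scal_\alpha$ in place of
  $\Bcal_\alpha$.
\end{theorem}

The last sentence is exactly Theorem 1 of \citet{howard_cs}. The proof, in
Appendix~\ref{sec:proof_stitching}, uses one line from Lemma~\ref{th:line} per
epoch. Within the epoch, the part $ar + v/(2a)$ of that line is at most
$k_1\sqrt{vr}$, and the part $cr$ is carried along unchanged.

The two boundaries are asymptotically equal when $v$ is much larger than
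$c^2 \ell(v)$. They differ most when the scale term dominates: for fixed $v$ and
$c > 0$, the ratio $\Scal_\alpha(v) / \Bcal_\alpha(v)$ tends to
$1 + \sqrt{\eta}$ as $\alpha \downarrow 0$.

For a boundary of LIL type, take $h(k) = (k+1)^s \zeta(s)$ with $s > 1$, where
$\zeta$ is Riemann's zeta function. Then
\begin{align}\label{eq:poly}
  \ell(v) = s \log\log\frac{\eta v}{m}
    + \log \frac{l_0 \zeta(s)}{\alpha \log^s \eta}.
\end{align}
\citet{howard_cs} display this ``polynomial stitched boundary'' as
$k_1\sqrt{v\ell(v)} + k_2 c \ell(v)$. For $c > 0$ that expression lies strictly
between $\Bcal_\alpha$ and $\Scal_\alpha$, so it does not follow from the bound
with $\Scal_\alpha$ alone; Theorem~\ref{th:stitching} confirms that it is valid.
With $\eta = 2$, $s = 1.4$, $m = l_0 = 1$ and $\alpha = 0.025$, the estimates
$\zeta(1.4) < 3.11$ and $k_1\sqrt{1.4} < 1.7$ give
\begin{align}\label{eq:explicit}
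  \Bcal_{0.025}(v) \leq 1.7\sqrt{v\,(\log\log(2v) + 3.82)}
    + 1.4\, c\, (\log\log(2v) + 3.82), \qquad v \geq 1.
\end{align}
Applying this to each tail, with $V_t = t$, yields \eqref{eq:intro}.

\subsection{Unimprovability of the scale term}\label{sec:unimprovable}

The coefficient of $c\ell(v)$ in \eqref{eq:new_boundary} is one, whatever the
epoch ratio. No smaller coefficient works for all $\alpha$, even if the
square-root term is enlarged by an arbitrary constant factor.

\begin{proposition}\label{th:unimprovable}
  Fix $c > 0$, $l_0$, $\eta$, $m$ and $h$. Let $A \geq 0$ and
  $0 \leq \gamma < 1$, and set $g(v) := A\sqrt{v\ell(v)} + \gamma c \ell(v)$.
  For all sufficiently small $\alpha$, the function $v \mapsto g(v \vee m)$ is
  not a sub-gamma uniform boundary with crossing probability $\alpha$.
\end{proposition}

A single exponential observation is a counterexample; see
Appendix~\ref{sec:proof_unimprovable}. We make no optimality claim for $k_1$.

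\section{Applications}\label{sec:applications}

Theorem~\ref{th:stitching} has the same hypotheses as the original, so
$\Bcal_\alpha$ can replace $\Scal_\alpha$ wherever the latter is used. We give
one example, based on the empirical-Bernstein construction of \citet[Theorem
4]{howard_cs}. For an adapted sequence $(X_t)$, write
$\Xbar_t := t^{-1}\sum_{i=1}^t X_i$ and
$\mu_t := t^{-1}\sum_{i=1}^t \E_{i-1} X_i$, where $\E_{i-1}$ is expectation
given $\Fcal_{i-1}$.

\begin{corollary}\label{th:empirical}
  Let $(X_t)$ be adapted and $(\Xhat_t)$ predictable, both with values in
  $[0,1]$, and let $\Vhat_t := \sum_{i=1}^t (X_i - \Xhat_i)^2$. Define
  $\Bcal_\alpha$ with $c = l_0 = 1$. Then
  \begin{align}
    \P\left(\forall t \geq 1:
      |\Xbar_t - \mu_t| < \frac{\Bcal_\alpha(\Vhat_t \vee m)}{t}\right)
    \geq 1 - 2\alpha.
  \end{align}
\end{corollary}

In particular, writing $v_t := \Vhat_t \vee 1$ and using \eqref{eq:explicit}, a
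95\%-confidence sequence for $(\mu_t)$ is
\begin{align}
  \Xbar_t \pm \frac{1.7\sqrt{v_t(\log\log(2v_t) + 3.82)}
    + 1.4\log\log(2v_t) + 5.35}{t}.
\end{align}
The closed form given by \citet{howard_cs} for the same parameters comes from
the relaxation $\Scal_\alpha \leq k_1\sqrt{v\ell} + 2k_2 c\ell$. It has the same
square-root term up to rounding, followed by $3.4\log\log(2v_t) + 13$.

\section{Summary and future work}\label{sec:discussion}

In the coordinate $a = 1/\lambda - c$, sub-gamma stitching is sub-Gaussian
stitching followed by a translation. This gives a short proof of the stitching
theorem and the optimal coefficient for its scale term. The exact separation is
special to $\psi_c$. For general cumulant bounds, it would be useful to know
when the leading constant $\sqrt{2\eta}$ of \citet{whitehouse} can be lowered to
$k_1$ without first passing to a sub-gamma bound.

\appendix

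\section{Proofs of main results}\label{sec:main_proofs}

\subsection{Proofs of Lemma~\ref{th:line} and Theorem~\ref{th:stitching}}
\label{sec:proof_stitching}

\begin{proof}[Proof of Lemma~\ref{th:line}]
  Take $\lambda = 1/(c + a) \in (0, 1/c)$. Then $1 - c\lambda = a\lambda$, so
  $\psi_c(\lambda) = \lambda/(2a)$. Multiplied by $\lambda$, the inequality
  $S_t \geq (c + a) r + V_t/(2a)$ reads
  $\lambda S_t - \psi_c(\lambda) V_t \geq r$, which forces
  $L_t(\lambda) \geq e^r$. Now apply \eqref{eq:ville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stitching}]
  For each integer $k \geq 0$, let $E_k$ be the event that, for some $t \geq 1$,
  the value $v = V_t \vee m$ lies in $[m\eta^k, m\eta^{k+1})$ and
  $S_t \geq \Bcal_\alpha(v)$. Put
  \begin{align*}
    r := \log\frac{l_0 h(k)}{\alpha} > 0, \qquad
    w := m\eta^{k+1/2}, \qquad
    a := \sqrt{\frac{w}{2r}}.
  \end{align*}
  For $v$ in this epoch, $r \leq \ell(v)$ because $h$ is nondecreasing. Also
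  $x := \sqrt{v/w}$ lies in $[\eta^{-1/4}, \eta^{1/4}]$, where the convex
  function $x + 1/x$ is at most its common endpoint value $\sqrt{2}\,k_1$. Hence
  \begin{align}\label{eq:key}
    cr + ar + \frac{v}{2a}
    = cr + \sqrt{\frac{vr}{2}}\left(\frac{1}{x} + x\right)
    \leq cr + k_1\sqrt{vr}
    \leq \Bcal_\alpha(v).
  \end{align}
  Since $V_t \leq v$, the event $E_k$ is contained in the event in
  \eqref{eq:line}, so $\P(E_k) \leq l_0 e^{-r} = \alpha/h(k)$. Summing over
  $k \geq 0$ proves the first assertion, and summing over
  $k \geq \lfloor \log_\eta(v_0/m) \rfloor$ proves \eqref{eq:late}.
\end{proof}

To compare with the proof of \citet{howard_cs}, note that they choose $\lambda$
by solving $\psi_c(\lambda) = r/w$. In our coordinate, the two choices are
\begin{align*}
  a(a + c) = \frac{w}{2r} \quad \text{(theirs)}, \qquad\qquad
  a^2 = \frac{w}{2r} \quad \text{(here)}.
\end{align*}
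The first balances the whole intercept $(c + a)r$ against $w/(2a)$, and so mixes
the scale into the slope. One must then invert $\psi_c$, factor the resulting
line through the function $K(u) = \sqrt{1 + c^2u/2} + c\sqrt{u/2}$, and estimate
$K(r/w)$ across the epoch to remove its dependence on $w$. That last estimate is
the origin of $k_2$. With the second choice none of these steps arises. Their
proof also reduces to $m = 1$ by rescaling and treats $V_t < m$ separately; here
both points are absorbed by the definitions of $w$ and $E_k$.

\subsection{Proof of Proposition~\ref{th:unimprovable}}
\label{sec:proof_unimprovable}

Let $Y$ be a standard exponential variable. Take $\Fcal_0$ trivial, and for
$t \geq 1$ take $\Fcal_t = \sigma(Y)$, $S_t = c(Y - 1)$ and $V_t = c^2$. For
$0 \leq \lambda < 1/c$,
\begin{align*}
  \log \E e^{\lambda S_1} = -\log(1 - c\lambda) - c\lambda
  = \int_0^{c\lambda} \frac{u\,du}{1 - u}
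  \leq \frac{(c\lambda)^2}{2(1 - c\lambda)} = \psi_c(\lambda) V_1.
\end{align*}
Thus $\exp\{\lambda S_t - \psi_c(\lambda)V_t\}$ is a supermartingale starting at
$1 \leq l_0$, and Definition~\ref{def:subgamma} holds. The number
$v := c^2 \vee m$ does not depend on $\alpha$, so
$\ell(v) = \log(1/\alpha) + O(1)$ as $\alpha \downarrow 0$. The crossing
probability is therefore
\begin{align*}
  \P(S_1 \geq g(v))
  = \exp\left\{-1 - \frac{A}{c}\sqrt{v\ell(v)} - \gamma\ell(v)\right\}
  = \alpha^{\gamma + o(1)},
\end{align*}
which exceeds $\alpha$ for small $\alpha$ because $\gamma < 1$. \qed

\subsection{Proof of Corollary~\ref{th:empirical}}\label{sec:proof_empirical}

We verify the sub-gamma condition by the argument of \citet[Theorem
4]{howard_cs}, which rests on an inequality of \citet{fan}. The following weaker
form of that inequality suffices. For $\xi \geq -1$ and $0 \leq \lambda < 1$,
\begin{align*}
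  \lambda\xi - \log(1 + \lambda\xi)
  = \int_0^\lambda \frac{u\xi^2}{1 + u\xi}\,du
  \leq \int_0^\lambda \frac{u\xi^2}{1 - \lambda}\,du = \psi_1(\lambda)\xi^2,
\end{align*}
that is, $\exp\{\lambda\xi - \psi_1(\lambda)\xi^2\} \leq 1 + \lambda\xi$. With
$\xi_t := X_t - \Xhat_t \in [-1,1]$ and $d_t := \E_{t-1}\xi_t$, this gives
\begin{align*}
  \E_{t-1}\exp\{\lambda(\xi_t - d_t) - \psi_1(\lambda)\xi_t^2\}
  \leq e^{-\lambda d_t}(1 + \lambda d_t) \leq 1.
\end{align*}
Because $\Xhat_t$ is predictable, $\xi_t - d_t = X_t - \E_{t-1}X_t$. Hence
$S_t := t(\Xbar_t - \mu_t)$ is sub-gamma with $c = l_0 = 1$ and variance process
$(\Vhat_t)$. Replacing $\xi_t$ by $-\xi_t$ shows the same for $(-S_t)$. Apply
Theorem~\ref{th:stitching} to both processes and add the two error
probabilities. \qed

\end{document}
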